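\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[A note on rigidity on the three torus]{A Note on the Micena--Tahzibi Rigidity Theorem on the Three Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Micena and Tahzibi proved that a volume preserving Anosov diffeomorphism of $\T^3$ with a splitting $E^s_f\oplus E^{wu}_f\oplus E^{su}_f$ is $C^1$ conjugate to its linearization exactly when its center foliation is absolutely continuous and its center Lyapunov exponent is the linear one. We give a short proof that uses neither entropy nor periodic orbits. It shows directly that the inverse of the conjugacy has three continuous partial derivatives.
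\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an Anosov diffeomorphism of $\T^3$ and let $A$ be its linearization, the automorphism with the same action on the fundamental group. By Franks \cite{Fr} and Manning \cite{Ma}, $A$ is hyperbolic and there is a homeomorphism $h$, homotopic to the identity, with
$$h\circ f=A\circ h.$$
Throughout, $f$ preserves the Lebesgue measure $m$ and has a dominated splitting $T\T^3=E^s_f\oplus E^{wu}_f\oplus E^{su}_f$ into stable, weak unstable and strong unstable line bundles. The center bundle $E^{wu}_f$ is tangent to a foliation $\F^{wu}_f$. This foliation is called \emph{absolutely continuous} if, in every foliated box, the conditional measures of $m$ on the plaques are absolutely continuous with respect to arc length.

The question is when $h$ is differentiable. Coincidence of periodic data suffices on $\T^2$ (see de la Llave \cite{Ll}), and in the present setting by Gogolev and Guysinsky \cite{GG}. Saghin and Yang \cite{SY} showed that it is enough for the three Lyapunov exponents of $m$ to be those of $A$; see also Poletti \cite{Pol}. Micena and Tahzibi found the following criterion, which involves only the center direction.

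\begin{maintheorem}[\cite{MT}]
Let $f$ be as above and of class $C^r$, $r\geq2$. Then $f$ is $C^1$ conjugate to $A$ if and only if $\F^{wu}_f$ is absolutely continuous and the center Lyapunov exponents satisfy $\lambda^{wu}_f(x)=\lambda^{wu}_A$ for $m$-a.e.\ $x$.
\end{maintheorem}

The purpose of this note is to give a simpler proof of Theorem A. We do not revisit its application in \cite{MT} to foliations with uniformly bounded density.

The original proof combines Ledrappier's entropy criterion \cite{Le}, Gogolev's characterization of absolute continuity by periodic data \cite{Go}, the closing lemma, Ruelle's inequality and Pesin's formula. It ends by invoking the theorem of \cite{GG}, which rests in turn on the Liv\v{s}ic theorem, a construction of Gibbs measures and Journ\'e's lemma. The related proofs in \cite{SY} and \cite{GKS} also go through entropy and Journ\'e's lemma.

None of these results is used here. Beyond the description of the invariant foliations recalled in Section 2, we need only Lebesgue's theorem on monotone functions, Birkhoff's theorem, Fubini's theorem and the Riemann--Lebesgue lemma. The main observation replaces the entropy argument. If $h$ is not $C^1$ along the center, then its derivative vanishes almost everywhere on every center leaf. This makes certain Birkhoff sums tend to $-\infty$, and so lowers the center exponent. The same method gives the $C^1$ form of the theorem of Saghin and Yang (Corollary \ref{cor}).

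Several ingredients are borrowed, although we prove all of them. Lemma \ref{onepoint} is a form of Sullivan's principle that differentiability of a conjugacy spreads from a single point (see \cite{BDP} for its history). Close versions appear in \cite[Section 4.3]{GG} and in the work of Gu and Shi \cite{GuS}. Lemma \ref{kesten} is due to Kesten \cite{Ke}; see also Atkinson \cite{At}. Lemma \ref{volume} is an elementary substitute for Stepanov's theorem on approximate differentiability \cite[3.1.4]{Fe}. Showing first that $h$ preserves volume is also the strategy of \cite{SY,GKS}. Finally, Claim 3 below corresponds to \cite[Lemma 6]{GG}, and the idea of sliding along dense center leaves comes from there. We finish that step with an integration over the torus.

\section{Preliminaries}

Write $E^1,E^2,E^3$ for $E^s_f,E^{wu}_f,E^{su}_f$. Domination means that, in a suitable metric, $\|Df|E^2(x)\|<\|Df|E^3(x)\|$ for all $x$. We use the following standard facts, which hold for every such $f$, whether or not it satisfies the conditions of Theorem A.

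\begin{enumerate}
\item The bundles $E^\sigma$ are H\"older continuous. The bundles $E^1$, $E^3$ and $E^2\oplus E^3$ are tangent to invariant foliations $\F^1$, $\F^3$ and $\F^u$ (see \cite{HPS,Pe}).
\item The matrix $A$ has real eigenvalues $|\mu_1|<1<|\mu_2|<|\mu_3|$, with unit eigenvectors $e_1,e_2,e_3$. The bundle $E^2$ is tangent to an invariant foliation $\F^2=\F^{wu}_f$. The map $h$ sends the leaves of $\F^1$, $\F^2$ and $\F^u$ onto the translates of $\R e_1$, $\R e_2$ and $\R e_2\oplus\R e_3$, respectively (\cite{BBI,Pot,HP}; see \cite[Section 2]{GS} for a summary).
\end{enumerate}

Replacing $f$ by $f^2$ changes neither $h$ nor the conditions of Theorem A, so we assume that all $\mu_\sigma$ are positive. The characteristic polynomial of $A$ is a cubic with no rational root, so it is irreducible over $\mathbb{Q}$. Hence $\langle k,e_\sigma\rangle\neq0$ for every nonzero $k\in\Z^3$, and every line parallel to $e_\sigma$ is dense in $\T^3$.

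We work with $g=h^{-1}$, lifted to $\R^3$, and we lift $f$ so that $f\circ g=g\circ A$. Since $g-\mathrm{id}$ is $\Z^3$-periodic,
\begin{equation}\label{mean}
\int_{\T^3}\big(g(p+v)-g(p)\big)\,dm(p)=v\qquad\text{for all }v\in\R^3.
\end{equation}
Let $\partial_\sigma g$ denote the derivative of $g$ in the direction $e_\sigma$. Call the index $\sigma$ \emph{matched} if $g$ sends each line parallel to $e_\sigma$ into a leaf of $\F^\sigma$. The indices $1$ and $2$ are always matched. When $\sigma$ is matched, $t\mapsto g(p+te_\sigma)$ moves monotonically along a $C^1$ curve. So $\partial_\sigma g$ exists almost everywhere, by the theorems of Lebesgue and Fubini.

For the next two lemmas fix a matched index $\sigma$. We assume $\mu_\sigma>1$; if $\sigma=1$, replace $f$ and $A$ by their inverses. A \emph{segment} means a nondegenerate segment parallel to $e_\sigma$. Put
$$D([p,q])=\frac{|g(q)-g(p)|}{|q-p|},\qquad S_n(x)=\log\|Df^n|E^\sigma(x)\|-n\log\mu_\sigma .$$
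The function $D$ is positive, continuous and invariant under integer translations, and the $S_n$ are the Birkhoff sums of $S_1$. The first lemma is the usual distortion estimate.

\begin{lemma}\label{distortion}
For every $\varepsilon>0$ there is $\delta>0$ such that, for all segments $I\subset K$ with $|K|\leq\delta$, all $z\in A^{-n}K$ and all $n\geq0$,
$$\big|\log D(I)-\log D(A^{-n}I)-S_n(g(z))\big|\leq\varepsilon .$$
\end{lemma}

\begin{proof}
If $\delta$ is small, the arc $g(K)$ is uniformly short, and its preimages under $f$ shrink exponentially. As $S_1$ is H\"older, the oscillation of $S_n$ on $g(A^{-n}K)$ is then at most $\varepsilon/3$. The length of $g(I)$ is the integral of $\mu_\sigma^ne^{S_n}$ over $g(A^{-n}I)$, while $|I|=\mu_\sigma^n|A^{-n}I|$. Finally, the length of a short arc tangent to $E^\sigma$ exceeds its chord by a factor of at most $e^{\varepsilon/3}$.
\end{proof}

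\begin{lemma}\label{onepoint}
If $\partial_\sigma g$ exists and is nonzero at one point, then it exists everywhere and is continuous, nowhere zero and tangent to $E^\sigma$.
\end{lemma}

\begin{proof}
Let $p$ be that point, and choose $n_j\to\infty$ such that $A^{n_j}p$ converges modulo $\Z^3$ to a point $q$. Take $\varepsilon$ and $\delta$ as in Lemma \ref{distortion}. Let $I,I'$ be subsegments of a segment $K$ with $|K|\leq\delta$ lying on the line through $q$. Let $I_j,I_j'$ be their translates by $A^{n_j}p-q$. Since $A^{-n_j}I_j=p+\mu_\sigma^{-n_j}(I-q)$, we have
$$D(I_j)\to D(I),\qquad D(A^{-n_j}I_j)\to|\partial_\sigma g(p)|\neq0,$$
and likewise for $I'$. Apply Lemma \ref{distortion} to $I_j$ and $I'_j$ with the same $z$, subtract, and let $j\to\infty$. This gives
$$|\log D(I)-\log D(I')|\leq2\varepsilon .$$
The line through $q$ is dense in $\T^3$, so the inequality holds inside every segment $K$ with $|K|\leq\delta$.

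By Cauchy's criterion, $\log D([y,y+te_\sigma])$ converges uniformly in $y$ as $t\to0$. The direction of $(g(y+te_\sigma)-g(y))/t$ also converges uniformly, to the tangent of the leaf. So these difference quotients converge uniformly to a nowhere zero limit tangent to $E^\sigma$.
\end{proof}

The remaining two lemmas belong to measure theory. Each will provide the point that Lemma \ref{onepoint} requires.

\begin{lemma}[Kesten]\label{kesten}
Let $S_n$ be the Birkhoff sums of a bounded measurable function. If $S_n\to-\infty$ $m$-a.e., then $\lim S_n/n<0$ on a set of positive measure.
\end{lemma}

\begin{proof}
Let $B_j=\{x: S_n(x)\leq-1/j\text{ for all }n\geq1\}$. Suppose that $S_n(x)\to-\infty$, and let $k\geq0$ be the last time at which $S_k(x)$ is maximal. Then $S_n(f^kx)=S_{k+n}(x)-S_k(x)$ is negative for $n\geq1$ and tends to $-\infty$, so $f^kx$ lies in some $B_j$. Hence $m(B_j)>0$ for some $j$. By Birkhoff's theorem, almost every point of $B_j$ returns to $B_j$ with positive frequency. From each return to the next, the sum drops by at least $1/j$.
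\end{proof}

\begin{lemma}\label{volume}
Suppose that $g$ preserves volume and that $\partial_1g,\partial_2g,\partial_3g$ exist almost everywhere. Then each of them is nonzero on a set of positive measure.
\end{lemma}

\begin{proof}
Suppose that $\partial_1g=0$ a.e.; the other cases are the same. Choose $L>0$ with $m\{|\partial_\sigma g|\geq L\}<1/6$ for $\sigma=2,3$. Fix $R>0$ and consider the box
$$Q=\{w_1e_1+w_2e_2+w_3e_3:\ 0\leq w_1\leq Rt,\ \ 0\leq w_2,w_3\leq t\}.$$
Almost everywhere convergence implies convergence in measure. So if $t>0$ is small and $w\in Q$, each of the three inequalities
$$|g(p+w_\sigma e_\sigma)-g(p)|\leq Lt$$
holds for all $p\in\T^3$ outside a set of measure at most $1/6$. Go from $p$ to $p+w$ along three edges. Since translations preserve $m$, we get $|g(p+w)-g(p)|\leq3Lt$ for at least half of the points $p$.

By Fubini's theorem, some $p$ satisfies this inequality for at least half of the $w\in Q$. Thus $g$ maps a set of volume at least $\frac12Rt^3|\det(e_1,e_2,e_3)|$ into a ball of radius $3Lt$. This is impossible if $R$ is large.
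\end{proof}

\section{Proof of Theorem A}

Suppose first that a $C^1$ diffeomorphism conjugates $f$ to $A$. By uniqueness of dominated splittings, its derivative sends $E^2$ to $\R e_2$. Hence the center exponents agree. Moreover, $\F^2$ is the $C^1$ image of a linear foliation, so it is absolutely continuous.

Now assume that $\F^2$ is absolutely continuous and that $\lambda^{wu}_f=\log\mu_2$ almost everywhere. We show that $g$ is a $C^1$ diffeomorphism.

\medskip
\noindent\textit{Claim 1: $\partial_2g$ exists everywhere and is continuous and nowhere zero.}

\smallskip
Suppose not. By Lemma \ref{onepoint}, there is no point at which $\partial_2g$ exists and is nonzero. On a center leaf parametrized by arc length, $h$ is a monotone map onto a line, so it has a finite derivative almost everywhere. This derivative must be zero, since otherwise the inverse map $g$ would have a nonzero derivative.

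Let $x=g(p)$ be a point where it is zero, so that $D([p,p+te_2])\to\infty$ as $t\to0$. Apply Lemma \ref{distortion} with $\varepsilon=1$, $z=p$ and $I=K=[A^np,A^np+\delta e_2]$. As $D$ is bounded on segments of length $\delta$, there is a constant $C$ with
$$S_n(x)\leq C-\log D([p,p+\mu_2^{-n}\delta e_2])\longrightarrow-\infty .$$
So the Borel set $\{S_n\to-\infty\}$ has full length in every center leaf. By absolute continuity it has full volume. Lemma \ref{kesten} now gives $\lambda^{wu}_f<\log\mu_2$ on a set of positive measure, a contradiction.

\medskip
\noindent\textit{Claim 2: $h$ preserves volume.}

\smallskip
Let $\chi(p)=e^{2\pi i\langle k,p\rangle}$ with $k\in\Z^3\setminus\{0\}$. By Claim 1, a center plaque has a regular $C^1$ parametrization $t\mapsto g(p+te_2)$. So almost every conditional measure of $m$ has the form $\rho(t)\,dt$ with $\rho\in L^1$. For any continuous $\psi$, the integral of $\psi\cdot(\chi\circ A^n\circ h)$ over such a plaque is
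$$\chi(A^np)\int e^{2\pi i\mu_2^n\langle k,e_2\rangle t}\,\psi(g(p+te_2))\,\rho(t)\,dt .$$
This tends to $0$ by the Riemann--Lebesgue lemma, because $\langle k,e_2\rangle\neq0$. Let $\psi$ run over a finite partition of unity subordinate to foliated boxes. By invariance of $m$ and dominated convergence,
$$\int\chi\circ h\,dm=\int\chi\circ A^n\circ h\,dm\longrightarrow0 .$$
Thus $h_*m$ has the same Fourier coefficients as $m$, and $h_*m=m$.

\medskip
\noindent\textit{Claim 3: the index $3$ is matched.}

\smallskip
Put $X=\partial_2g$. All estimates below are uniform in $p$. Differentiating $f^{-n}\circ g=g\circ A^{-n}$ gives $Df^{-n}X(p)=\mu_2^{-n}X(A^{-n}p)$. Hence $\|Df^{-n}|E^2\|=O(\mu_2^{-n})$ and, by domination,
\begin{equation}\label{fast}
\|Df^{-n}|E^3\|=o(\mu_2^{-n}).
\end{equation}

Fix $v=te_3$ with $|t|$ small. The points $g(p)$ and $g(p+v)$ are close together in a leaf of $\F^u$, inside which $\F^2$ and $\F^3$ are transverse. So the local $\F^3$-leaf of $g(p)$ meets the local $\F^2$-leaf of $g(p+v)$ in a single point
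$$g(p+v+b(p)e_2),$$
where $b:\T^3\to\R$ is continuous. It suffices to prove that $b=0$.

Apply $f^{-n}$ to this point and to $g(p)$. By \eqref{fast},
$$g\big(A^{-n}(p+v)+\mu_2^{-n}b(p)e_2\big)=g(A^{-n}p)+o(\mu_2^{-n}).$$
Since $X$ is uniformly continuous, the left side equals
$$g(A^{-n}(p+v))+\mu_2^{-n}b(p)X(A^{-n}p)+o(\mu_2^{-n}).$$
Therefore
\begin{equation}\label{delta}
\Delta_n(p):=\mu_2^n\big[g(A^{-n}p)-g(A^{-n}(p+v))\big]=b(p)X(A^{-n}p)+o(1).
\end{equation}

We first differentiate $\Delta_n$ and then integrate it. We have
$$\partial_2\Delta_n(p)=X(A^{-n}p)-X(A^{-n}(p+v))\longrightarrow0 .$$
So for fixed $\tau$, both $\Delta_n(p+\tau e_2)-\Delta_n(p)$ and $X(A^{-n}(p+\tau e_2))-X(A^{-n}p)$ tend to $0$. As $|X|$ is bounded away from zero, \eqref{delta} gives $b(p+\tau e_2)=b(p)$. Lines parallel to $e_2$ are dense, so $b$ is constant.

By \eqref{mean}, $\int X\,dm=e_2$ and $\int\Delta_n\,dm=-t(\mu_2/\mu_3)^ne_3$, which tends to $0$. Integrating \eqref{delta} over $\T^3$ therefore gives $be_2=0$.

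\medskip
\noindent\textit{Claim 4: $g$ is a $C^1$ diffeomorphism.}

\smallskip
All three indices are now matched, so the three partial derivatives of $g$ exist almost everywhere. By Claim 2 and Lemma \ref{volume}, each is nonzero somewhere. By Lemma \ref{onepoint}, each exists everywhere and is continuous, so $g$ is $C^1$. The vectors $\partial_\sigma g$ are nonzero and tangent to the three independent bundles $E^\sigma$, so $Dg$ is invertible. This proves the claim and Theorem A. \qed

\medskip
The same steps give the following result. Here we also use the classical absolute continuity of the stable foliation \cite{An}.

\begin{corollary}[Saghin--Yang \cite{SY}]\label{cor}
Let $f$ be as in the Introduction and of class $C^2$. If its three Lyapunov exponents equal those of $A$ at $m$-a.e.\ point, then $h$ is a $C^1$ diffeomorphism.
\end{corollary}

\begin{proof}
The proofs of Claims 1 and 2 apply to $f^{-1}$ and $\F^1$, and show that $h$ preserves volume. Suppose that $\partial_2g=0$ almost everywhere. Lemma \ref{distortion}, used as in Claim 1 with $\sigma=2$, then gives $S_n\to+\infty$ $m$-a.e. Lemma \ref{kesten} applied to $-S_n$ contradicts $\lambda^{wu}_f=\lambda^{wu}_A$. So $\partial_2g$ is nonzero somewhere, and Lemma \ref{onepoint} gives the conclusion of Claim 1. Claims 3 and 4 use only the conclusions of Claims 1 and 2.
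\end{proof}

\end{document}
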